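\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{On the Edge Crossings of the Greedy Spanner:\\ Beyond the Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy $(1+\eps)$-spanner of $n$ points in the plane is known to have $O(n)$ crossings for every fixed $\eps$. We study the dependence on $\eps$. We prove that every edge is crossed by $O(\eps^{-8/3-o(1)})$ edges that are at least as long, and that there are $O(\eps^{-17/5-o(1)}n)$ crossings in total. The best earlier bound on the total, for any spanner construction, was $O(\eps^{-4}\log(1/\eps)\,n)$. It follows that every $k$-vertex subgraph of a greedy spanner has a separator of size $O(\eps^{-4/3-o(1)}\sqrt k)$. We also show that the first bound cannot be lowered to the natural value $O(\eps^{-2})$, even if polylogarithmic factors are allowed.
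\end{abstract}

\section{Introduction}

A \emph{$t$-spanner} of a finite set $V$ of points in the plane is a straight-line graph $S$ on $V$ whose shortest-path distance satisfies
\[
d_S(p,q)\le t\,|pq|\qquad\text{for all }p,q\in V.
\]
We write the \emph{stretch factor} as $t=1+\eps$, with $0<\eps\le1$. The \emph{greedy spanner}~\cite{ADDJS} is built by scanning the pairs of points from closest to farthest, with ties broken arbitrarily. A pair becomes an edge exactly when the edges chosen so far fail to satisfy its inequality. Up to logarithmic factors, the worst-case size and weight of this graph depend optimally on $\eps$~\cite{LS}. In experiments it also has few crossings~\cite{FG}.

Eppstein and Khodabandeh~\cite{EK} gave the first worst-case explanation of that observation. They proved that each edge is crossed by $O(\eps^{-8})$ edges of equal or greater length. Consequently the \emph{crossing graph}, whose vertices are the edges of $S$ and whose adjacencies are the crossings, has degeneracy $O(\eps^{-8})$, and there are $O(n/\eps^9)$ crossings. From this they derived separators of size $O(\sqrt k)$ for $k$-vertex subgraphs. Le and Than~\cite{LT} extended the separator theorem to all dimensions. In the plane their separators have size $O(\eps^{-3}\sqrt k)$.

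Recently, Luu and T\'oth~\cite{LuT} designed a different spanner with $O(\eps^{-3}\log(1/\eps))$ crossings per edge, $O(\eps^{-4}\log(1/\eps)\,n)$ crossings in total, and a separator of size $O(\eps^{-2}\sqrt{n\log(1/\eps)})$. They also showed that $\Omega(n/\eps^3)$ crossings are sometimes unavoidable. Their example consists of two rows of $\Theta(1/\eps)$ points that force a complete bipartite graph, and its crossing graph has degeneracy $\Omega(\eps^{-2})$.

The exponents $3$ and $4$ in these upper bounds come from packing. There are about $\eps^{-3}$ essentially different ways to choose the starting point and direction of a unit-length edge in a unit square, and the gap property~\cite{CDNS,NS} allows only one edge for each. To get smaller exponents we use the spanner property as well: the many other pairs of endpoints must also be connected by short paths.

\subsection{Our Contribution}

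We prove the following about greedy $(1+\eps)$-spanners in the plane.
\begin{itemize}
\item \textbf{Claim 1.} Every edge is crossed by $O(\eps^{-8/3-o(1)})$ edges of equal or greater length. The same bound holds for the degeneracy of the crossing graph (Theorem~\ref{thm:main}).
\item \textbf{Claim 2.} The total number of crossings is $O(\eps^{-17/5-o(1)}n)$ (Theorem~\ref{thm:total}).
\item \textbf{Claim 3.} Every $k$-vertex subgraph has a balanced separator of size $O(\eps^{-4/3-o(1)}\sqrt k)$ (Theorem~\ref{thm:sep}).
\item \textbf{Claim 4.} For arbitrarily small values of $\eps$, both quantities in Claim~1 can be as large as $\eps^{-2}\exp\bigl(c\log(1/\eps)/\log\log(1/\eps)\bigr)$, where $c>0$ is a constant (Theorem~\ref{thm:lower}).
\end{itemize}
Thus the packing bounds are not tight, and neither is the degeneracy of the two-row example. We do not determine the optimal exponents.

\subsection{Intuition}

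The presence of a long greedy edge certifies that, close to the edge, the rest of the spanner offers almost no saving over straight travel at cost $t$ per unit length. Suppose that this holds near one vertex in several nearby directions. A short path in one of these directions can neither bend nor use a long edge, since either would create a saving. It must therefore be a nearly straight chain of tiny edges. Three such chains form a triangle. Pairs of their vertices need further chains, which form a smaller triangle, and so on forever. This is impossible in a finite graph.

The outcome is an upper bound on the number of near-incidences between vertices and long edges. In the other direction, an $L^2$ estimate for the Radon transform shows that, apart from a bounded exceptional set, lines have about as many near-incidences as the density of the surrounding points predicts. This step is an instance of the high-low method, which goes back to Roth and was developed in~\cite{GSW,CPZ}. Comparing the two estimates gives Claims 1 and 2.

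For Claim~4 we use the integer grid, with $t$ just below the stretch of the staircase paths of a lattice basis. Each such basis forces many long edges, and factoring Gaussian integers gives many bases with exactly the same stretch.

\section{Preliminaries}

Throughout, $S$ is the greedy $t$-spanner of $V$, and $\delta$ is the largest power of two with $100\delta^2\le\eps$. Thus $\delta=\Theta(\sqrt\eps)$. We write $X\lesssim Y$ if, for every $\eta>0$, we have $X\le C_\eta\eps^{-\eta}Y$ with $C_\eta$ depending only on $\eta$. Directions are identified with unit vectors. The next two lemmas are standard~\cite{NS,EK}.

\begin{lemma}[short-cutting]\label{lem:short}
Let $pq$ be an edge, and let $\pi$ be a path from $u$ to $v\ne u$ whose edges were all added before $pq$. Then $t|pu|+|\pi|+t|vq|>t|pq|$.
\end{lemma}
\begin{proof}
Otherwise $|pu|,|vq|<|pq|$, so both pairs already had paths of stretch at most $t$ when $pq$ was examined. Together with $\pi$, these paths would have caused $pq$ to be rejected.
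\end{proof}

\begin{lemma}[gap property]\label{lem:gap}
If two directed edges of length at least $1$ make an angle of at most $\delta^2$, then their tails are more than $10\delta^2$ apart. By scaling, $S$ has maximum degree $O(\delta^{-2})$.
\end{lemma}
\begin{proof}
Let $p'q'$ be added before $pq$. We have $|q'q|\le|pp'|+\delta^2|p'q'|+|pq|-|p'q'|$. If $|pp'|\le10\delta^2$, then
$t|pp'|+|p'q'|+t|q'q|\le t|pq|-(\eps-42\delta^2)|p'q'|$, contrary to Lemma~\ref{lem:short}.
\end{proof}

We extend $d_S$ to the whole plane by
\[
D(a,b)=\min\Bigl\{t|ab|,\ \min_{u,v\in V}\bigl(t|au|+d_S(u,v)+t|vb|\bigr)\Bigr\}.
\]
Since $S$ is a $t$-spanner, $D$ is a metric and agrees with $d_S$ on $V$.

\begin{definition}[gain]
The \emph{gain} from $a$ to $b$ in direction $\theta$ is $g_\theta(a,b)=t\langle b-a,\theta\rangle-D(a,b)$.
\end{definition}

The gain is superadditive: $g_\theta(a,b)+g_\theta(b,c)\le g_\theta(a,c)$, with equality along shortest paths of $S$. If $b-a$ has components $\Delta_\parallel>0$ along $\theta$ and $\Delta_\perp$ across it, then $D(a,b)\le t|ab|$ gives
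\begin{equation}\label{eq:lower}
g_\theta(a,b)\ge-\Delta_\perp^2/\Delta_\parallel .
\end{equation}
In particular, segments of direction $\theta$ have nonnegative gain, and the gains of disjoint subsegments add up to at most the gain of the whole segment. If $u-z$ and $v-z$ have components of absolute value at most $s/2$ along $\theta$ and at most $H$ across it, then superadditivity and \eqref{eq:lower} give
\begin{equation}\label{eq:transfer}
g_\theta(u,v)\le g_\theta(z-s\theta,z+s\theta)+4H^2/s .
\end{equation}

\begin{lemma}[little gain near an edge]\label{lem:near}
Let $pq$ be an edge with $|pq|\ge1$, and let $\theta$ be within angle $\delta^2$ of its direction. In coordinates with origin $p$ and $x$-axis $\theta$, let $a=(A/2,y)$ and $b=(3A,y)$, where $0<A\le1/50$ and $|y|\le\omega\le1$. Then $g_\theta(a,b)=O(\omega^2/A+\delta^4A)$.
\end{lemma}
\begin{proof}
Since $D(a,b)<1$, a route attaining $D(a,b)$ uses only edges shorter than $pq$. So $t|pa|+D(a,b)+t|bq|\ge t|pq|$, by Lemma~\ref{lem:short} if the route uses an edge and by the triangle inequality otherwise. Hence $g_\theta(a,b)\le t(|pa|+|ab|+|bq|-|pq|)$. Each of $pa$, $ab$ and $bq$ exceeds its signed projection on $pq$ by $O(\omega^2/A+\delta^4A)$.
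\end{proof}

\section{Few critical directions}

In this section we show that, at any one vertex, only few nearby directions can both have little gain and point to another vertex. We first exclude a pattern of nine such directions, and then show that every large set of directions contains this pattern.

\subsection{Definitions}

\begin{definition}[critical direction]
A direction $\theta$ is \emph{$(\lambda,r)$-critical} at $p\in V$ if
\begin{enumerate}
\item[(i)] $g_\theta(p-s\theta,p+s\theta)\le\lambda^2s$ for all $s\in[r,\delta r/\lambda]$, and
\item[(ii)] there is a vertex $p'$ such that $r\le|pp'|\le2r$ and $p'-p$ makes an angle of at most $\lambda$ with $\theta$.
\end{enumerate}
\end{definition}

\begin{definition}[pattern]
An \emph{$(M,\gamma)$-pattern of width $W$} consists of nine directions in an arc of length $W$. Three \emph{main} directions are pairwise at least $W/M$ apart. Each main direction has a \emph{flanking} direction on either side, at an angle between $\gamma W$ and $W/M^3$ from it.
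\end{definition}

\subsection{Excluding patterns}

\begin{lemma}\label{lem:pattern}
For every sufficiently large $M$ and every $\gamma\in(0,1)$ there is a $\kappa>0$ with the following property. If $W\le\delta$ and $\lambda\le\kappa W$, then the $(\lambda,r)$-critical directions at a vertex $p$ contain no $(M,\gamma)$-pattern of width $W$.
\end{lemma}
\begin{proof}
Suppose they contain one, with main directions $\theta_1,\theta_2,\theta_3$ in counterclockwise order. Choose $\psi>0$ small in terms of $M$ and $\gamma$, and then $\kappa$ small in terms of $M$, $\gamma$ and $\psi$. All $O(\cdot)$ constants below are absolute.

Put the origin at $p$ and the $x$-axis along $\theta_1$, and define $\|(x,y)\|=|x|+|y|/W$. Rotating the axes within the arc changes this norm by a factor of at most $2$. The \emph{offset} of a point from a line is their vertical distance divided by $W$.

Let $\triangle$ be the triangle with a corner at $p$, two sides leaving $p$ in directions $\theta_1$ and $\theta_2$, a third side of direction $\theta_3$, and $x$-extent $r/2$. Each side has $x$-extent at least $r/(4M)$, and the area is $\Omega(Wr^2/M^2)$. Let $\mathcal R=\{u:\|u\|\le C\delta r/W\}$ for a large absolute constant $C$. A shortest path between vertices $u$ and $v$ stays within distance $O(\delta|uv|)$ of the segment $uv$. So all points considered below lie in $\mathcal R$.

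\medskip\noindent\emph{Step 1: a point with little gain at all small scales.}
Let $\theta$ be any of the nine directions, and let $u,v\in\mathcal R$. The value $s=(r+\|u\|+\|v\|)/\sqrt\kappa$ lies in $[r,\delta r/\lambda]$. So (i) and \eqref{eq:transfer} give
\begin{equation}\label{eq:atp}
g_\theta(u,v)\le O(\sqrt\kappa)\,W^2(r+\|u\|+\|v\|).
\end{equation}
Call $z\in\triangle$ \emph{bad} for $\theta$ if $g_\theta(z-s\theta,z+s\theta)>\kappa^{1/4}W^2s$ for some $s\in(0,r]$. On a line of direction $\theta$, all these segments lie inside one segment of length $4r$, whose gain is $O(\sqrt\kappa\,W^2r)$ by \eqref{eq:atp}. By superadditivity and the Vitali covering lemma, the bad points on the line have measure $O(\kappa^{1/4}r)$. The bad points of $\triangle$ therefore have area $O(\kappa^{1/4}Wr^2)$.

We can thus fix a point $z$, with all barycentric coordinates in $[0.3,0.4]$, that is bad for none of the nine directions. For each of them,
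\begin{equation}\label{eq:atz}
g_\theta(u,v)\le O(\kappa^{1/8})\,W^2(\|u-z\|+\|v-z\|)\qquad(u,v\in\mathcal R).
\end{equation}
Indeed, let $s=\kappa^{-1/8}(\|u-z\|+\|v-z\|)$. Use \eqref{eq:transfer} if $s\le r$, and \eqref{eq:atp} otherwise.

\medskip\noindent\emph{Step 2: paths in a main direction are straight and have tiny edges.}
Say that a segment is \emph{traced at scale $\rho$} if some path of $S$ has these three properties: its edges have norm at most $\psi\rho$; its points have offset at most $M^{-5/2}\rho$ from the line of the segment; and its $x$-range contains that of the segment.

Let $0<\rho\le2r$, and let $\ell$ be a line with a main direction $\theta$. Let $u,v$ be vertices within norm $5\rho$ of $z$, with offsets at most $2\psi\rho$ from $\ell$, and with $x_v-x_u\ge\rho/(100M)$. We claim that the part of $\ell$ over $[x_u,x_v]$ is traced at scale $\rho/2$.

Let $u=v_0,\dots,v_m=v$ be a shortest path, and let $R=\max_i\|v_i-z\|$. By \eqref{eq:lower}, $g_\theta(u,v)\ge-O(M\psi^2W^2\rho)$. Subtracting a prefix and a suffix of the path, whose gains are bounded by \eqref{eq:atz}, we get
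\begin{equation}\label{eq:sub}
g_\theta(v_i,v_j)\ge-O\bigl(W^2(M\psi^2\rho+\kappa^{1/8}R)\bigr)\qquad(i<j).
\end{equation}
Let $v_j-v_i$ have components $\Delta_\parallel,\Delta_\perp$ with respect to $\theta$. Let $\theta'$ be the flanking direction on the side of $\Delta_\perp$, at angle $\beta$ from $\theta$. Then
\[
g_{\theta'}(v_i,v_j)=g_\theta(v_i,v_j)+t|\Delta_\perp|\sin\beta-t\Delta_\parallel(1-\cos\beta).
\]
Bound the left side by \eqref{eq:atz}, and use \eqref{eq:sub} and $\gamma W\le\beta\le W/M^3$. For a large absolute constant $C'$, this yields
\begin{equation}\label{eq:perp}
|\Delta_\perp|\le W\xi+W|\Delta_\parallel|/M^3,\qquad\text{where }\ \xi=C'(M\psi^2\rho+\kappa^{1/8}R)/\gamma .
\end{equation}
The path has length $O(\rho)$, so \eqref{eq:perp} with $i=0$ gives $R=O(\rho+\xi)$. By the choice of $\psi$ and $\kappa$, it follows that $R=O(\rho)$, and that $\xi$ is as small a multiple of $\psi\rho$ as we wish. All offsets of the path from $\ell$ are therefore $O(\psi\rho+\rho/M^3)\le M^{-5/2}\rho/2$.

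Now consider a single edge, so $j=i+1$. If $\Delta_\parallel<0$, its gain is at most $-2|\Delta_\parallel|$, and \eqref{eq:sub} gives $|\Delta_\parallel|\le\xi$. If $\Delta_\parallel>4\xi$, then $|\Delta_\perp|\le W\Delta_\parallel/2$ by \eqref{eq:perp}. Since $\eps\ge W^2$, the gain of the edge is then at least
\[
\eps\Delta_\parallel-\frac{\Delta_\perp^2}{2\Delta_\parallel}\ge\frac{W^2\Delta_\parallel}{2}>2W^2\xi,
\]
contrary to \eqref{eq:atz}. So $|\Delta_\parallel|\le4\xi$, and by \eqref{eq:perp} the edge has norm $O(\xi)\le\psi\rho/2$. This proves the claim.

\medskip\noindent\emph{Step 3: chords between traced segments are traced.}
Let $\rho\le r$. Let $\sigma$ be a segment with a main direction and $x$-extent at least $\rho/(10M)$, lying within norm $4\rho$ of $z$. Suppose that each endpoint of $\sigma$ lies on a segment with a different main direction that is traced at scale $\rho$, at $x$-distance at least $\rho/(100M)$ from the ends of that segment.

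The slopes of different main directions differ by at least $W/M$. So each of the two tracing paths crosses the line of $\sigma$, within $x$-distance $M^{-3/2}\rho$ of the corresponding endpoint of $\sigma$. An endpoint of the crossing edge has offset at most $2\psi\rho$ from that line. Applying Step~2 to these two vertices shows that the middle four fifths of $\sigma$ are traced at scale $\rho/2$.

\medskip\noindent\emph{Step 4: infinite descent.}
By (ii) and Step~2 with $\rho=2r$, the rays from $p$ in directions $\theta_1$ and $\theta_2$ are traced at scale $r$ over $0\le x\le0.9r$. Step~3 now applies to the third side of $\triangle$. Hence the following statement holds for $k=0$: \emph{the middle four fifths of each side of $\triangle_k=z+2^{-k}(\triangle-z)$ are traced at scale $2^{-k}r$.}

Assume it for $k$, and extend a side of $\triangle_{k+1}$ to a chord of $\triangle_k$. The chord meets each of the other two sides at a fraction between $0.15$ and $0.2$ of its length. The side of $\triangle_{k+1}$ lies in the middle four fifths of the chord. So Step~3 gives the statement for $k+1$. Thus $S$ has arbitrarily short edges, which is impossible because $V$ is finite.
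\end{proof}

\subsection{Putting together}

\begin{proposition}\label{prop:directions}
Let $p\in V$, $r>0$ and $\delta^2\le\lambda\le\delta$. Inside any arc of length $\delta$, the $(\lambda,r)$-critical directions at $p$ can be covered by $\lesssim1$ arcs of length $\lambda$.
\end{proposition}
\begin{proof}
Given $\eta>0$, choose a large integer $M$ and then an integer $K$ such that $(1+KM^3)4^K\le M^{\eta K}$. Take $\kappa$ from Lemma~\ref{lem:pattern} with $\gamma=M^{-K}$. Subdivide the arc repeatedly into $M$ equal parts, and keep only the parts containing a critical direction. These form a tree. Call a node a \emph{fork} if it has at least five children. A fork has three pairwise nonadjacent children.

For $j\le K$, let $f(j)$ be the maximum number of descendants $j$ levels below a node of length $W\ge M^j\lambda/\kappa$. Call a child of such a node \emph{active} if its subtree has a fork between $3$ and $j-1$ levels below the node. That fork supplies a main direction and its two flanking directions. Among five active children, three would be pairwise nonadjacent and would give an $(M,\gamma)$-pattern of width $W$. So at most four children are active.

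An inactive child contributes at most $M^24^j$ descendants. Hence $f(j)\le4f(j-1)+M^34^j$, and $f(K)\le(1+KM^3)4^K\le M^{\eta K}$. Descend $K$ levels at a time until the length drops below $M^K\lambda/\kappa$. This leaves at most $(\delta/\lambda)^\eta\le\delta^{-\eta}$ nodes, each of which is covered by $O_\eta(1)$ arcs of length $\lambda$.
\end{proof}

\section{Few intersections with longer edges}

Let $\mathcal B$ be a disk of radius $1/100$, centered at the origin. Let $E$ be any set of edges of length at least $1$, each directed away from a \emph{tail} in $\mathcal B$. Most of this section is spent bounding $|E|$. We then add up the contributions of all length scales.

\subsection{Definitions}

We describe a directed line by its angle and its signed distance from the origin. An edge has the parameters of its line.

\begin{definition}[cells, tubes and classes]
A \emph{cell} is a dyadic square of side $\delta^2$ in the parameter plane, and a \emph{tube} is one of side $\delta$. The \emph{axis} of a cell or tube is the directed line given by its lower left corner. A \emph{class} is a dyadic interval of angles of length $\delta$.
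\end{definition}

A tube consists of $\delta^{-2}$ cells and belongs to one class. Only $O(\delta^{-2})$ tubes contain edges of $E$. Inside $\mathcal B$, the lines of a cell are within $2\delta^2$ of its axis, and the lines of a tube are within $2\delta$ of its axis.

\begin{definition}[incidences and flags]
A vertex $p\in\mathcal B$ and a cell $\ell$ form an \emph{incidence} if $p$ is within $5\delta^2$ of the axis of $\ell$, and some edge of $E$ in $\ell$ has its tail behind $p$, or at most $\delta^2$ ahead of $p$, along this axis. The incidence is \emph{anchored} if $p$ is within $\delta^3$ of the tail of an edge of $E$ in $\ell$. Its \emph{flag} is the pair consisting of $p$ and the class of $\ell$.
\end{definition}

\subsection{Upper bounding the number of incidences}

We first show that most vertices in a thin strip along an edge see the direction of the strip as critical.

\begin{lemma}\label{lem:strip}
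Let $\theta$ be within angle $\delta^2$ of an edge of $E$. Use coordinates with origin at the tail of that edge and $x$-axis $\theta$. Let $Z\subseteq V\cap\mathcal B$ lie in a horizontal strip of width $\rho\ge\delta^3/4$, contained in $\{|y|\le\omega\}$, where $\omega\le1$. Suppose that $x\ge a>0$ on $Z$, and that for some $h\le\rho/\delta$ every $x$-interval of length $h$ contains $O(1)$ points of $Z$.

Let $\delta^2\le\lambda\le\delta$ and $r_0=10\rho/\lambda$. Then, with
\[
\lesssim\frac{\rho\delta+\omega^2/a}{h\lambda^2}
\]
exceptions, every $p\in Z$ has an integer $j\ge0$ with $2^jr_0\le1$ such that $\theta$ is $(\lambda,2^jr_0)$-critical at $p$.
\end{lemma}
\begin{proof}
Discard $p$ if $g_\theta(p-s\theta,p+s\theta)>\lambda^2s$ for some $s\in[r_0,x_p/4]$. In that case, let $\bar p$ be the projection of $p$ on the midline of the strip. By \eqref{eq:transfer}, the segment from $\bar p-2s\theta$ to $\bar p+2s\theta$ has gain at least $\lambda^2s-2\rho^2/s\ge\lambda^2s/2$.

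For $x_p\in[A,2A)$ these segments lie over $[A/2,3A]$. Choose a disjoint subfamily whose threefold enlargements cover all of them. By Lemma~\ref{lem:near}, its total length is $O((\omega^2/A+\delta^4A)/\lambda^2)$. Each segment has length at least $r_0\ge h$. Summing over $A=a,2a,4a,\dots$, we have discarded $O((\omega^2/a+\delta^4)/(h\lambda^2))$ points. This is within the claimed bound because $\delta^4\le4\rho\delta$.

Next cut the strip into boxes of length $r_0$, and let $0\le X_1<X_2<\cdots$ be the left ends of the boxes meeting $Z$. Discard the points of the last two boxes, and of every box $i$ with $X_{i+2}>(1+\lambda/(8\delta))X_i$. Since $r_0\le X_i\le1$ for $i\ge2$, there are $O((\delta/\lambda)\log(1/\delta))$ such boxes. Each has $O(r_0/h)$ points, so this is again within the bound.

For a remaining point $p$ in box $i$, take any $p'\in Z$ in box $i+2$, and choose $r=2^jr_0$ with $r\le|pp'|<2r$. The angle between $p'-p$ and $\theta$ is at most $\rho/r_0\le\lambda$, which gives (ii). Also $r\le2(X_{i+2}-X_i)\le\lambda x_p/(4\delta)$. So $[r,\delta r/\lambda]\subseteq[r_0,x_p/4]$, which gives (i).
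\end{proof}

\begin{proposition}\label{prop:inc}
Let $I$ be a set of incidences with cells in $L$ and flags in $Y$, such that the vertices paired with any one cell are $\delta^2$-separated. Then
\begin{equation}\label{eq:inc1}
|I|\lesssim\delta^{-1}|L|^{1/3}|Y|^{2/3}+|Y|.
\end{equation}
If all its vertices lie in a set $U$ that has $O(k)$ points in every disk of radius $\delta^2$, where $k\ge1$, then also
\begin{equation}\label{eq:inc2}
|I|\lesssim\delta^{-1}|L|^{1/3}|Y|^{1/2}(k|U|)^{1/6}+\delta^{-5/4}|L|^{1/2}(k|U||Y|)^{1/4}+|Y|.
\end{equation}
If all incidences are anchored, the middle term of \eqref{eq:inc2} can be omitted.
\end{proposition}
\begin{proof}
Fix $\lambda\in[\delta^2,\delta]$. We apply Lemma~\ref{lem:strip} to the vertices of each cell, with $\theta$ the direction of its axis. For a fixed $\rho$, only $O(\log(1/\delta))$ values of $r$ occur. A vertex is incident to $O(\lambda/\delta^2)$ cells whose directions lie in a given arc of length $\lambda$. So, by Proposition~\ref{prop:directions}, each flag belongs to $\lesssim\lambda/\delta^2$ nonexceptional incidences. For $\lambda>\delta$ this bound holds for all incidences of a flag. The estimates below are therefore valid for every $\lambda\ge\delta^2$.

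To prove \eqref{eq:inc1}, use the edge with the rearmost tail in each cell. For $a\ge\delta^2$, only $O(a/\delta^2)$ vertices of the cell have $x<a$. Take $\rho=10\delta^2$, $\omega=O(\delta^2)$, $h=\delta^2$ and $a=\delta$. This gives
\[
|I|\lesssim|L|\,\delta/\lambda^2+|Y|\,\lambda/\delta^2 .
\]
Now put $\lambda=\max\{\delta^2,\delta(|L|/|Y|)^{1/3}\}$.

To prove \eqref{eq:inc2}, fix a direction in each class. For a flag with vertex $p$, consider the rectangle centered at $p$ with half-length $2h$ in that direction and half-width $4\delta h$. Assign to the flag the largest power of two $h\le\delta^{3/2}$ for which this rectangle contains no point of $U$ at distance at least $\delta^2$ from $p$. Then $h\ge\delta^2/4$, so it suffices to treat the flags $Y_h$ and incidences $I_h$ with one value of $h$. We claim that
\begin{equation}\label{eq:Yh}
|Y_h|=O(k|U|h^2/\delta^4).
\end{equation}
If $2h>\delta^{3/2}$, this holds because there are $O(1/\delta)$ classes. Otherwise the rectangle for $2h$ contains a point of $U$ at a distance $s\in[\delta^2,5h]$ from $p$. A given point does so for $O(h/s)$ classes, and $O(ks^2/\delta^4)$ points lie within distance $s$ of $p$. Summing over dyadic $s$ proves \eqref{eq:Yh}.

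Cover the vertices of each cell by $O(\delta/h)$ strips of width $\rho=\delta h$. By the choice of $h$, a strip contains at most one vertex from $I_h$ for that cell in each $x$-interval of length $h$. Use the rearmost tail again, now with $a=\delta^{7/2}/(h\lambda)\ge\delta^2$. We get
\begin{equation}\label{eq:Ih}
|I_h|\lesssim|L|\Bigl(\frac{\delta^3}{h\lambda^2}+\frac{\delta^{3/2}}{h\lambda}\Bigr)+|Y_h|\frac{\lambda}{\delta^2}.
\end{equation}
Optimizing over $\lambda\ge\delta^2$ gives
\[
|I_h|\lesssim\delta^{-1/3}|L|^{1/3}|Y_h|^{2/3}h^{-1/3}+\delta^{-1/4}|L|^{1/2}|Y_h|^{1/2}h^{-1/2}+|Y_h| .
\]
By \eqref{eq:Yh}, $|Y_h|^{1/2}/h=O(\delta^{-2}(k|U|)^{1/2})$, and \eqref{eq:inc2} follows.

If the incidences are anchored, use a separate edge for each strip, namely one whose tail is within $\delta^3$ of the rearmost vertex of the strip. Then we may take $\omega=O(\rho)$ and $a=h$. Only $O(1)$ vertices of the strip have $x<a$, and $\omega^2/a=O(\rho\delta)$. This removes the term $\delta^{3/2}/(h\lambda)$ from \eqref{eq:Ih}.
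\end{proof}

\subsection{Lower bounding the number of incidences}\label{sec:levels}

In this subsection we assume that $\delta$ is sufficiently small. We begin by splitting $E$ into $O(\log^2(1/\delta))$ parts.

Choose a maximal $\delta^2$-separated set of tails, and assign each tail to a \emph{representative} from this set within distance $\delta^2$. For a representative $p$, let $U_p$ be a maximal $\delta^3$-separated subset of the tails assigned to $p$. Fix a power of two $k=O(\delta^{-2})$. Let $P$ be the set of representatives with $k\le|U_p|<2k$, and let $m=|P|=O(\delta^{-4})$.

For a tube $\tau$, let $P_\tau$ be the set of points of $P$ within $3\delta$ of its axis. The \emph{rank} of $p\in P_\tau$ is the number of points of $P_\tau$ that are at least as far ahead as $p$ along this axis. Fix a power of two $\nu=O(\delta^{-3})$. The \emph{part} $(k,\nu)$ consists of the edges whose representative lies in $P$ and has rank in $[\nu,2\nu)$ in the tube of the edge.

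Let $L$ be the set of cells containing edges of this part, and suppose they lie in at most $T=O(\delta^{-2})$ tubes. Let $I$ be the set of all incidences $(p,\ell)\in P\times L$ for which $p$ has rank less than $2\nu$ in the tube of $\ell$. Let $Y$ be the set of their flags. Then
\begin{equation}\label{eq:Y}
|Y|=O(\min\{T\nu,\ m/\delta\}),\qquad |L|\le T\delta^{-2}.
\end{equation}
The representative and the cell of each edge in the part form a member of $I$. By Lemma~\ref{lem:gap}, different edges give different members.

Call $\ell\in L$ \emph{rich} if it belongs to at least $c\delta\nu/\log(1/\delta)$ members of $I$, where $c>0$ is a small absolute constant. Otherwise call it \emph{poor}.

\begin{lemma}\label{lem:poor}
The number of poor cells is $\lesssim\delta^{-5}m/\nu^2$.
\end{lemma}
\begin{proof}
Let $\ell$ be a poor cell in the tube $\tau$, and let $p$ be the representative of one of its edges in the part. Since $(p,\ell)\in I$, we have $c\delta\nu/\log(1/\delta)>1$.

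Each $p'\in P\setminus\{p\}$ lies in a dyadic square whose side $s$ satisfies $20s\le|pp'|<40s$. Only $O(\log(1/\delta))$ squares arise in this way. So one of them, $Q$, contains at least $\nu'=c_0\nu/\log(1/\delta)$ points of $P_\tau$ that are at least as far ahead as $p$. Here $c_0>0$ is absolute. With $c\le c_0$ we have $\nu'\ge1/\delta$, and hence the side of $Q$ is $s\ge8\delta^2$.

Let $p''\in P\cap Q$ be within $5\delta^2$ of the axis of $\ell$. The vector $p''-p$ has length at least $18s$, and its component across that axis is at most $s$. Its component along the axis of $\tau$ therefore has absolute value at least $16s$. This component is positive, because $Q$ has diameter less than $2s$ and contains a point at least as far ahead as $p$. So $p''$ is ahead of $p$ along both axes, and $(p'',\ell)\in I$. Since $\ell$ is poor, there are fewer than $(c/c_0)\delta\nu'$ such points $p''$.

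Let $f_Q$ be the indicator function of the union of the open disks of diameter $\delta^2$ centered at $P\cap Q$. These disks are disjoint. Let $Rf_Q$ be the Radon transform, which assigns to a line the integral of $f_Q$ over it. Let $\bar Rf_Q$ be the average of $Rf_Q$ over parallel lines within distance $10\delta$. On every line of the cell $\ell$,
\[
Rf_Q\le(c/c_0)\delta^3\nu',\qquad \bar Rf_Q\ge\frac{\pi\delta^4\nu'/4}{20\delta}.
\]
For small $c$, the difference is thus $\Omega(\delta^3\nu')$ on a parameter set of measure $\delta^4$.

The averaging is a Fourier multiplier $\mu$ in the distance parameter, with $|1-\mu(\xi)|^2=O(\delta|\xi|)$. By the Fourier slice theorem, and Plancherel's theorem in polar coordinates,
\[
\|Rf_Q-\bar Rf_Q\|_2^2=O(\delta)\int_{S^1}\int_{\mathbb R}|\xi|\,|\widehat{f_Q}(\xi\theta)|^2\,d\xi\,d\theta=O(\delta\|f_Q\|_2^2)=O(\delta^5|P\cap Q|).
\]
The sum over all dyadic squares of the $O(\log(1/\delta))$ possible sizes is $\lesssim\delta^5m$. Each poor cell contributes $\Omega(\delta^{10}\nu'^2)$ to this sum.
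\end{proof}

\subsection{Putting together}

\begin{proposition}\label{prop:local}
We have $|E|\lesssim\delta^{-16/3}$. If $E$ lies in $T$ tubes, and every $\delta^3$-separated set of its tails has at most $n_0$ points, then also $|E|\lesssim\delta^{-12/5}\sqrt{Tn_0}$.
\end{proposition}
\begin{proof}
If $\delta$ is bounded below, then $|E|=O(1)$ by Lemma~\ref{lem:gap}. Otherwise it suffices to bound the number $N$ of edges in one part from Section~\ref{sec:levels}. Split $L$ into the rich cells $L_r$ and the poor cells $L_p$, and split $I$ accordingly. Then $N\le|I_r|+|I_p|$.

Substitute $|L_r|\lesssim|I_r|/(\delta\nu)$ into \eqref{eq:inc1}, and into \eqref{eq:inc2} with $U=P$ and multiplicity $1$. Solving for $|I_r|$, and using $\nu=O(\delta^{-3})$, gives
\begin{align}
|I_r|&\lesssim\delta^{-2}\nu^{-1/2}|Y|,\label{eq:r1}\\
|I_r|&\lesssim\delta^{-2}\nu^{-1/2}|Y|^{3/4}m^{1/4}+\delta^{-7/2}\nu^{-1}(m|Y|)^{1/2}+|Y|.\label{eq:r2}
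\end{align}

\emph{First bound.} We use $m=O(\delta^{-4})$ and $|Y|=O(\delta^{-2}\nu)=O(\delta^{-5})$. If $\nu\le\delta^{-5/2}$, then \eqref{eq:r1} gives $|I_r|\lesssim\delta^{-4}\nu^{1/2}\le\delta^{-21/4}$. If $\nu\ge\delta^{-5/2}$, then \eqref{eq:r2} gives
\[
|I_r|\lesssim\delta^{-9/2}\nu^{1/4}+\delta^{-13/2}\nu^{-1/2}+\delta^{-5}\lesssim\delta^{-21/4}.
\]
By \eqref{eq:inc1} and Lemma~\ref{lem:poor},
\[
|I_p|\lesssim\delta^{-1}(\delta^{-9}\nu^{-2})^{1/3}(\delta^{-2}\nu)^{2/3}+\delta^{-5}\lesssim\delta^{-16/3}.
\]
Since $21/4<16/3$, the first bound follows.

\emph{Second bound.} Taking geometric means of the bounds in \eqref{eq:Y} and Lemma~\ref{lem:poor} gives
\[
|Y|\lesssim\sqrt{T\nu m/\delta}\lesssim\delta^{-2}\sqrt{Tm},\qquad |L_p|\lesssim\delta^{-7/2}\sqrt{Tm}/\nu .
\]
So \eqref{eq:r1} for the rich cells and \eqref{eq:inc1} for the poor cells yield
\begin{equation}\label{eq:N1}
N\lesssim\delta^{-5/2}\sqrt{Tm}.
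\end{equation}

For small $k$ we can do better. Inserting $|Y|=O(m/\delta)$ into \eqref{eq:r2} shows that
$|L_r|\lesssim\delta^{-15/4}m\nu^{-3/2}+\delta^{-5}m\nu^{-2}$.
Together with Lemma~\ref{lem:poor} and $|L|\le T\delta^{-2}$, this gives
\[
|L|\lesssim\delta^{-15/4}m\nu^{-3/2}+\delta^{-7/2}\sqrt{Tm}/\nu .
\]
Multiply the first term by $|Y|^{3/2}\lesssim(T\nu)^{3/2}$, and the second by $|Y|^{3/2}\lesssim T\nu(m/\delta)^{1/2}$. We obtain
\[
|L|\,|Y|^{3/2}m^{1/2}\lesssim\delta^{-4}(Tm)^{3/2}.
\]
Now let $U=\bigcup_{p\in P}U_p$. It has $\Theta(km)$ points, with $O(k)$ in any disk of radius $\delta^2$. For each edge of the part, with representative $p$, pair its cell with a point of $U_p$ within $\delta^3$ of its tail. This gives $N$ anchored incidences with at most $2k|Y|$ flags. They satisfy the separation hypothesis of Proposition~\ref{prop:inc} by Lemma~\ref{lem:gap}. Hence, using $k=O(\delta^{-2})$,
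\begin{equation}\label{eq:N2}
N\lesssim k^{5/6}\delta^{-1}\bigl(|L||Y|^{3/2}m^{1/2}\bigr)^{1/3}+k|Y|\lesssim k^{5/6}\delta^{-7/3}\sqrt{Tm}.
\end{equation}
The geometric mean of \eqref{eq:N1} and \eqref{eq:N2}, with weights $2/5$ and $3/5$, is $N\lesssim\delta^{-12/5}\sqrt{Tkm}$. Finally, $U$ has $O(1)$ points in any disk of radius $\delta^3$, so $km=O(n_0)$.
\end{proof}

\subsection{Much longer edges}

It remains to deal with edges that are very long compared with the crossed edge. The next lemma is a version for disks of the bound of Eppstein and Khodabandeh~\cite{EK} for this case, and it follows their ordering argument.

\begin{lemma}\label{lem:verylong}
A unit disk meets $O(\delta^{-4})$ edges of length at least $\delta^{-2}$.
\end{lemma}
\begin{proof}
Direct these edges, and split them into $O(\delta^{-2})$ groups within which all angles are at most $\delta^2$. Cut each edge $e$ at a point of the disk, into a first piece of length $a_e$ and a second piece of length $b_e$. Suppose $f=p'q'$ was added before $e=pq$ and is in the same group. With $z=(a_f-a_e)_++(b_f-b_e)_+$, we have
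\[
|pp'|+|q'q|\le|a_e-a_f|+|b_e-b_f|+4+\delta^2|f|\le|e|-|f|+2z+5\delta^2|f| .
\]
Lemma~\ref{lem:short} forces $z>\delta^2|f|$. Since $|e|\ge|f|$, one piece of $e$ is shorter than the corresponding piece of $f$, and the other is longer, both by more than $\delta^2|f|$.

Let $e_0$ be the first edge added in the group. Every other edge has $a_e\le|e_0|$ or $b_e\le|e_0|$. The values $a_e$ are $\delta^2|e_0|$-separated, and so are the values $b_e$. So the group has $O(\delta^{-2})$ edges.
\end{proof}

\begin{theorem}\label{thm:main}
In a greedy $(1+\eps)$-spanner in the plane, every disk of radius $r$ meets $O(\eps^{-8/3-o(1)})$ edges of length at least $r$. The same bound holds for the number of edges of equal or greater length that cross a given edge, and for the degeneracy of the crossing graph.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:verylong} handles lengths of at least $r/\delta^2$. Split the other lengths into $O(\log(1/\delta))$ ranges $[s,2s)$. In each range, the tails of the edges meeting the disk lie in $O(1)$ disks of radius $s/100$, and Proposition~\ref{prop:local} applies after scaling. For the remaining statements, enclose an edge $e$ in a disk of radius $|e|$, and consider the shortest edge in any subgraph of the crossing graph.
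\end{proof}

\section{Few crossings in total}

Multiplying Theorem~\ref{thm:main} by the number of edges gives $O(\eps^{-11/3-o(1)}n)$ crossings. The second bound of Proposition~\ref{prop:local} allows a further saving.

\begin{theorem}\label{thm:total}
The greedy $(1+\eps)$-spanner of $n$ points in the plane has $O(\eps^{-17/5-o(1)}n)$ pairs of crossing edges.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:gap} and~\ref{lem:verylong}, $O(\delta^{-6}n)$ crossing pairs have length ratio at least $\delta^{-2}$. For the other pairs, direct the edges arbitrarily, and say that an edge has \emph{scale} $j$ if its length lies in $[2^j,2^{j+1})$. Let $N_j(Q)$ be the number of edges of scale $j$ that meet a square $Q$. The number of crossings between scales $i\le j$ is at most $\sum_Q(N_i(Q)^2+N_j(Q)^2)$, where $Q$ ranges over a grid of side $2^i$.

Divide the edges of scale $j$ into groups, according to the quadrant of their direction and the square of a grid of side $2^j/100$ that contains their tail. From each group choose a largest $\delta^32^j$-separated set of tails. Let $n_j$ be the total size of these sets. Each scale interacts with $O(\log(1/\delta))$ others, so it suffices to prove
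\begin{equation}\label{eq:two}
\sum_QN_j(Q)^2\lesssim\delta^{-34/5}n_j\qquad\text{and}\qquad\sum_jn_j\lesssim n,
\end{equation}
where $Q$ ranges over a grid of side $s2^j$ with $\delta^2/2\le s\le1$.

For the first inequality, rescale so that $j=0$. Each square meets edges from $O(1)$ groups, so we may consider a single group, with $n_0$ chosen tails. Let $N_\tau$ be its number of edges in the tube $\tau$. If $T$ tubes have $N\le N_\tau<2N$, then Proposition~\ref{prop:local} gives $TN\lesssim\delta^{-12/5}\sqrt{Tn_0}$. Summing over dyadic $N$,
\[
\sum_\tau N_\tau^2\lesssim\delta^{-24/5}n_0 .
\]
Consider two edges of the group at angle $\beta$, and let $\gamma=\max\{\beta,s\}$. They meet $O(1/\gamma)$ common squares. If they meet any, their line parameters differ by $O(\gamma)$. The number of pairs whose parameters are this close is $O(1+\gamma^2/\delta^2)\sum_\tau N_\tau^2$. Summing $\gamma^{-1}(1+\gamma^2/\delta^2)$ over dyadic $\gamma$ between $\delta^2/2$ and $2$ gives $O(\delta^{-2})$. This proves the first inequality.

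For the second, fix a Euclidean minimum spanning tree of $V$. A chosen tail $v$ of scale $j$ is joined to the other end of its edge by a tree path whose edges are shorter than $2^{j+1}$. Follow this path until it leaves the disk of radius $\delta^32^j$ around $v$. The edges $f$ traversed each have an endpoint in that disk, and their weights $\min\{1,|f|/(\delta^32^j)\}$ add up to at least $1$. A tree edge is used by $O(1)$ chosen tails of each scale. Its weights over all $j$ with $2^{j+1}>|f|$ add up to $O(\log(1/\delta))$. This proves \eqref{eq:two}.
\end{proof}

\section{Separators}

We now combine Theorem~\ref{thm:main} with the random circle argument of Har-Peled~\cite{HP}, which Le and Than~\cite{LT} also applied to greedy spanners.

\begin{theorem}\label{thm:sep}
Every $k$-vertex subgraph of a greedy $(1+\eps)$-spanner in the plane has a set of $O(\eps^{-4/3-o(1)}\sqrt k)$ vertices whose removal leaves components of at most $9k/10$ vertices.
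\end{theorem}
\begin{proof}
Assume $k>10$, and let $\Lambda$ be the bound of Theorem~\ref{thm:main}. Rescale so that a smallest disk containing at least $k/10$ vertices has radius $1$. The concentric disk of radius $2$ is covered by nine disks of radius less than $1$, so it contains at most $9k/10$ vertices. Choose a concentric circle with radius uniform in $[1,2]$. Remove each vertex inside the circle that has a neighbor outside it. The remaining components have the required size.

A vertex whose longest edge has length $s$ is removed with probability at most $\min\{1,s\}$. For $s\le1$, covering by disks of radius $s$ shows that $O(\Lambda/s^2)$ vertices in the disk of radius $2$ have an edge of length at least $s$. So the expected number of removed vertices is
\[
O\Bigl(\int_0^1\min\{k,\Lambda/s^2\}\,ds\Bigr)=O(\sqrt{\Lambda k}).\qedhere
\]
\end{proof}

\section{Conclusions}

We have improved the packing bounds on the crossings of the greedy spanner by polynomial factors in $1/\eps$, and obtained smaller separators as a result. The exponent of $1/\eps$ in the worst-case degeneracy of the crossing graph lies between $2$ and $8/3$. For the number of crossings per vertex it lies between $3$ and $17/5$. Both gaps remain open. By the example in Appendix~\ref{sec:lower}, even if the first exponent is $2$, the bound must contain a factor that grows faster than every power of $\log(1/\eps)$.

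\appendix
\section{Many intersections with longer edges}\label{sec:lower}

In this appendix we prove Claim~4. Forcing a long edge by paths whose stretch barely exceeds $t$ is the idea behind the zig-zag example of~\cite{EK}. Spanners of the integer grid were studied through Farey sequences by T\'oth~\cite{T}. Here we make many directions of the grid behave in this way for the same value of $t$.

\subsection{Many bases with the same angle}

Identify $\mathbb Z^2$ with the Gaussian integers, so that $\bar uv=\langle u,v\rangle+i\det(u,v)$.

\begin{lemma}\label{lem:bases}
There are arbitrarily large integers $B$ for which $\exp(\Omega(\log B/\log\log B))$ pairs $(u,v)$ of Gaussian integers satisfy $\bar uv=B+i$ and $0.9\sqrt B\le|u|,|v|\le1.1\sqrt B$.
\end{lemma}
\begin{proof}
Take one Gaussian prime over each of the first $k$ rational primes congruent to $1$ modulo $4$. Let $G$ be their product and $Q=|G|^2$, so that $\log Q=O(k\log k)$. The real and imaginary parts of $G^2$ are coprime. So there is a Gaussian integer $H$ with $\operatorname{Im}(G^2H)=1$ and $|H|\le Q$. Put
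\[
d=\bar G-GH,\qquad u=\bar G+100Qd,\qquad v=GH+100Qd .
\]
Then $\det(u,v)=\det(\bar G,GH)=1$, and $G$ divides both $\bar u$ and $v$. Both $|u|$ and $|v|$ are within $2\%$ of $100Q|d|$. Thus $\bar uv=B+i$ with $Q\le B\le Q^{O(1)}$.

Among the $2^k$ subproducts of $G$, some $\Omega(2^k/\log Q)$ have absolute values within a factor of $1.05$ of one another. Fix one of them, $b$. For each of them, $a$, define $\bar u_a=\bar ua/b$ and $v_a=vb/a$. These are distinct pairs of Gaussian integers with $\bar u_av_a=B+i$. The lengths $|u_a|$ and $|v_a|$ are within a factor of $1.05^3$ of each other, and their product is $\sqrt{B^2+1}$.
\end{proof}

\subsection{Existence of many long edges}

\begin{theorem}\label{thm:lower}
There are a constant $c>0$ and arbitrarily small values of $\eps$ for which the crossing graph of some greedy $(1+\eps)$-spanner contains $K_{s,s}$, where
\[
s\ge\eps^{-2}\exp\bigl(c\log(1/\eps)/\log\log(1/\eps)\bigr).
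\]
In particular, its degeneracy is at least $s$, and some edge is crossed by $s$ edges of equal or greater length.
\end{theorem}
\begin{proof}
Take a large $B$ and the pairs $(u_a,v_a)$ from Lemma~\ref{lem:bases}. Each pair is a basis of $\mathbb Z^2$ and spans an open cone $C_a$ of angle $2\varphi=\arctan(1/B)$. Let $\theta_a$ be its bisector. The cones are disjoint. Otherwise a generator of one would lie inside another, whose lattice vectors all have length at least $1.7\sqrt B$. Set
\[
\psi=B^{-10},\qquad t=\cos\psi/\cos\varphi,\qquad\text{so that }\ \eps=(1+o(1))/(8B^2).
\]

A lattice vector $w\in C_a$ is a sum of copies of $u_a$ and $v_a$. The corresponding \emph{staircase} path has length $\langle w,\theta_a\rangle/\cos\varphi$. This exceeds $t|w|$ exactly when the angle between $w$ and $\theta_a$ is less than $\psi$. Call such vectors \emph{exceptional}, and let $w_a$ be a shortest one.

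We have $|w_a|\le2/\psi+1$, because the unit disk around $(2/\psi)\theta_a$ contains a lattice point. For a lower bound, consider the Gaussian integer $w_a^2\overline{u_av_a}$. Its absolute value $|w_a|^2\sqrt{B^2+1}$ is irrational, so its imaginary part is nonzero. Its argument is less than $2\psi$ in absolute value. Hence $2\psi|w_a|^2\sqrt{B^2+1}\ge1$, and $|w_a|\ge B^4$. The pigeonhole principle, at the cost of a factor $O(\log B)$, now gives a vector $w$ of length $L\ge B^4$ such that $|w_a-w|\le L/100$ for $X=\exp(\Omega(\log B/\log\log B))$ indices $a$.

Let $V=\mathbb Z^2\cap[-10L,10L]^2$. Every pair of points of $V$ that differ by $u\in\{u_a,v_a\}$ is an edge. Indeed, a path through a third lattice point on their line has length at least $3|u|$. A lattice point off the line is at distance at least $1/|u|$ from it, so a path through that point has length at least $|u|\sqrt{1+4/|u|^4}>t|u|$.

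Fix one of the $X$ indices $a$, and a lattice point $p$ within $L/100$ of $-w/2$. Consider a spanner path from $p$ to $p+w_a$ of length at most $t|w_a|$. An edge vector $f\notin C_a$ satisfies $\langle f,\theta_a\rangle\le|f|\cos\varphi$. Since $w_a$ is exceptional, the path must therefore use an edge whose vector lies in $C_a$. This vector is exceptional too, because otherwise its staircase, which lies in $V$ and consists of shorter edges, would have caused its rejection. So the edge has length at least $|w_a|$, and the rest of the path has length at most $2\eps L$. Its endpoints are thus within $2\eps L$ of $p$ and $p+w_a$.

As $\eps L\ge1$, we can choose $\Omega(\eps^{-2})$ such points $p$ that are more than $4\eps L$ apart. Different pairs $(a,p)$ then give different edges. We obtain $\Omega(X\eps^{-2})$ edges with endpoints within $L/40$ of $-w/2$ and $w/2$. The bases $(iu_a,iv_a)$ give as many edges with endpoints within $L/40$ of $-iw/2$ and $iw/2$. Every edge of the first family crosses every edge of the second. For the last statement of the theorem, take a shortest edge in the two families.
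\end{proof}

\end{document}
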